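# A short proof of the instanton dimension formula for knot surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Li and Ye's formula for the dimension of the framed instanton homology of surgeries on a knot, over any field and for both bundles. The key step is an inequality obtained by applying the surgery triangle to a curve on the boundary torus of the knot exterior. It gives both the upper and the lower bound, and treats integral and non-integral slopes together.

## 1. Introduction

Fix a field $\mathbb K$ and a knot $K\subset S^3$ with meridian $\mu$. For $\epsilon\in\{0,1\}$, put
$$d_\epsilon(r)=\dim_{\mathbb K} I^\sharp(S^3_r(K),\epsilon\mu;\mathbb K),$$
where $0\mu$ is the empty set.

**Theorem** (Li–Ye [LY2, Theorem 1.1]). *There is an integer $M=\nu^\sharp_{\mathbb K}(K)$ such that, with $R=\min\{d_0(M),d_1(M)\}$, the following hold.*

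1. *For coprime $p,q$ with $q\ge1$,*
$$d_0(p/q)=d_1(p/q)=qR+|p-qM|,$$
*unless $p/q=M$ and $M$ is even.*
2. *If $M$ is even, then $\{d_0(M),d_1(M)\}=\{R,R+2\}$.*
3. *$M$ is a smooth concordance invariant, and the mirror $\overline K$ satisfies $\nu^\sharp_{\mathbb K}(\overline K)=-\nu^\sharp_{\mathbb K}(K)$.*

Part 1 determines $M$ and $R$ uniquely. The statement in [LY2] omits the minus sign in part 3. This is a misprint: the definition in §5 of that paper gives the minus sign, and the two trefoils have $\nu^\sharp_{\mathbb C}=\pm1$.

**Previous proofs.** Baldwin and Sivek [BS1, BS2] proved the theorem over $\mathbb C$, using an adjunction inequality for cobordism maps. Ghosh and Miller Eismeier [GM] treat $\mathbb F_2$ using equivariant instanton homology. These works also give restrictions on $M$ special to those fields, which are not part of the theorem above.

To my knowledge, the only previous proof for all fields is that of [LY2]. For integer slopes, it uses the theorem over $\mathbb C$, the classification of dimension sequences into three shapes from [LY1], an argument with $K\#\overline K$ to exclude one shape, and the $\mathbb Z/4$-grading. For the remaining slopes, it tracks bundles through compositions of cobordisms, with separate arguments for $M\pm\frac1{n+1}$ and $M\pm\frac2{2n+1}$. It needs relations among cobordism maps coming from embedded spheres of square $0$, $-1$ and $-2$.

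**What is new.** We deduce parts 1 and 2 from one inequality between dimensions (Lemma 1) and one grading comparison (Lemma 3). The deduction, in §5, is elementary arithmetic. We do not use the theorem over $\mathbb C$, adjunction, the classification of shapes, or $K\#\overline K$. Beyond the exact triangle itself, we use no blow-up formula or other sphere relation.

The topology behind Lemma 1 is classical [L, G]. The idea of distinguishing the two bundles by the $\mathbb Z/4$-grading is due to Li and Ye [LY2, §5.3], and the trace embedding used for concordance invariance follows Baldwin and Sivek [BS1]. All three arguments are given in full.

## 2. Standard facts

We use the following general properties of $I^\sharp(Z,\omega)$. Here $Z$ is a closed, connected, oriented 3-manifold, $\omega\subset Z$ is a closed 1-manifold, and coefficients are in $\mathbb K$.

**(F1) Functoriality** ([KM, §4], [S, §7]). The space $I^\sharp(Z,\omega)$ is finite-dimensional, its dimension is unchanged by reversing the orientation of $Z$, and $I^\sharp(S^3)=\mathbb K$.

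A cobordism $W$ containing a possibly non-orientable surface $S$ from $\omega$ to $\omega'$ induces a map $I^\sharp(W,S)$. Up to sign, these maps respect composition and are unchanged when $S$ is altered by a cycle that vanishes in $H_2(W;\mathbb F_2)$. Surfaces in $Z\times I$ induce isomorphisms, so $\dim I^\sharp(Z,\omega)$ depends on $\omega$ only through its class in $H_1(Z;\mathbb F_2)$.

Strictly, $W$ also carries a framed arc joining base points. For simply connected $W$ this does not affect the rank of the map: the arc is unique up to isotopy, and changing its framing composes the map with an isomorphism.

**(F2) Floer's exact triangle** ([S, Theorem 2.1, §3, §7.5]; see also [ABDS, §2.3]). Let $J\subset Z\setminus\omega$ be a framed knot and $k$ an integer. Equip $Z$, $Z_k(J)$ and $Z_{k+1}(J)$ with $\omega$. In any one of the three, add to $\omega$ the core of the filling solid torus. Then the 2-handle cobordisms
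$$Z\to Z_k(J)\to Z_{k+1}(J)\to Z$$
induce an exact triangle on $I^\sharp$.

The surface in each cobordism is the union of $\omega\times I$ and a standard piece, independent of $\omega$. For two consecutive cobordisms, the cocore of the first handle and the core of the second form a sphere of square $-1$. The surface has odd intersection number with this sphere [S, §3.4].

**(F3) Euler characteristic** ([S, Corollary 1.4]). If $Z$ is a rational homology sphere, then $\chi(I^\sharp(Z,\omega))=|H_1(Z;\mathbb Z)|$ for every $\omega$.

**(F4) Künneth formula** ([KM, Theorem 5.6 and Corollary 5.9]; see [DIS, §8.3] for the formulation with 1-cycles).
$$I^\sharp(Z\#Z',\omega\cup\omega')\cong I^\sharp(Z,\omega)\otimes I^\sharp(Z',\omega').$$
This is Floer's excision theorem, applied to tori in the auxiliary summands that define $I^\sharp$, away from $\omega$ and $\omega'$. Both (F2) and (F4) come from quasi-isomorphisms of free complexes over $\mathbb Z$, so they hold over every field.

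**(F5) Degrees** ([S, §7.3, Proposition 7.1]). Each $I^\sharp(Z,\omega)$ is relatively $\mathbb Z/4$-graded. Once absolute lifts are chosen, each $(W,S)$ has a degree. It is defined by an index, even when the induced map is zero, and it is additive under composition.

For $\omega=\emptyset$ there is a canonical lift, with $I^\sharp(S^3)$ in degree $0$. If $W$ is a cobordism between rational homology spheres and $S$ is closed, then
$$\deg(W,S)=-\tfrac32\bigl(\chi(W)+\sigma(W)\bigr)+2\,S\cdot S\pmod 4,$$
where $S\cdot S$ is the mod 2 self-intersection number.

### Notation

Let $X$ be the exterior of $K$. We identify the slope $p/q$ with the primitive vectors $\pm(p,q)$, and write $Y_v$ for the filling of $X$ along $v$. Put
$$d^-(v)=\min_\epsilon d_\epsilon(v),\qquad d^+(v)=\max_\epsilon d_\epsilon(v).$$
Since $\mu$ generates $H_1(Y_v)$, every $\dim I^\sharp(Y_v,\omega)$ is one of these two numbers. When they agree, we write $d(v)$ for their common value. They agree whenever $p$ is odd, and $d(\infty)=1$.

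For every integer $n$ and all $\epsilon,\epsilon'$,
$$|d_\epsilon(n+1)-d_{\epsilon'}(n)|=1.\tag{1}$$
To see this, apply (F2) to $S^3,Y_n,Y_{n+1}$. Exactly one of these manifolds has nonzero $H_1(\,\cdot\,;\mathbb F_2)$, and the choices $\omega=\emptyset$ and $\omega=\mu$ realize both classes there.

## 3. The twist inequality

**Lemma 1.** *Let $h,w$ be primitive vectors with $\Delta=|\det(h,w)|>0$. Then $w'=\Delta h-w$ is primitive, and*
$$\Delta\, d^+(h)\le d^-(w)+d^+(w').$$

*Proof.* Write $Y_w=X\cup_T V$, where $V$ is a solid torus with core $c$. Let $J\subset T$ be a curve of slope $h$, framed by $T$.

The $(\pm1)$-surgeries on $J$ reglue $V$ by the two Dehn twists about $J$. These twists send $w$ to $w+\Delta h$ and $w-\Delta h$, in some order. So $w'$ is primitive, and one of these two surgeries is $Y_{w'}$.

In the $0$-surgery on $J$, two meridian disks of the new solid torus cap off the annulus $T\setminus N(J)$ to a separating sphere. They cut the new solid torus into two 2-handles, one attached to $X$ and one to $V$, both along $J$. Thus the $0$-surgery is $Y_h\#L$, where $L$ is a lens space with $|H_1(L)|=\Delta$ (so $L=S^3$ if $\Delta=1$).

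Take $\omega=\epsilon\mu\cup\eta c$, with $\mu$ in the interior of $X$. Choose $\epsilon$ so that $d_\epsilon(h)=d^+(h)$. The curve $c$ generates $H_1(Y_w)$, because the surjection $H_1(T)\to H_1(Y_w)$ factors through $H_1(V)$. We can therefore choose $\eta\in\{0,1\}$ so that $\dim I^\sharp(Y_w,\omega)=d^-(w)$.

Apply (F2) to the three manifolds $Y_w$, $Y_h\#L$ and $Y_{w'}$, placing the extra core in $Y_{w'}$. Exactness gives
$$\dim I^\sharp(Y_h\#L,\omega)\le d^-(w)+d^+(w').$$
By (F4), the left side equals $d^+(h)\cdot\dim I^\sharp(L,\eta c)$. By (F3), this is at least $\Delta\,d^+(h)$. ∎

## 4. The two bundles at an even integer

Let $W_k:S^3\to Y_k$ be the trace of $k$-surgery on $K$. Its second homology is generated by a capped Seifert surface $\Sigma$, with $\Sigma\cdot\Sigma=k$.

Fix an even integer $n$. Apply (F2) to $K$ with $\omega=\epsilon\mu$, for $k=n-1$ and for $k=n$. Both times, place the extra core in $Y_n$. In $S^3$ and $Y_{n\pm1}$ the curve $\mu$ bounds mod 2, so by (F1) we may remove it by capping it off with a fixed surface in a collar. We obtain exact triangles
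$$\mathbb K\xrightarrow{f_\epsilon}A\xrightarrow{\alpha_\epsilon}E_\epsilon\xrightarrow{\pi_\epsilon}\mathbb K,
\qquad
\mathbb K\xrightarrow{\iota_\epsilon}E_\epsilon\xrightarrow{\beta_\epsilon}B\xrightarrow{g_\epsilon}\mathbb K.\tag{2}$$
Here $A=I^\sharp(Y_{n-1})$ and $B=I^\sharp(Y_{n+1})$ carry their canonical gradings. The extra core is homologous to $\mu$, so $\dim E_\epsilon=d_{1-\epsilon}(n)$.

**Lemma 2.**

(a) *The surfaces defining $f_0$ and $f_1$ represent the two elements of $H_2(W_{n-1};\mathbb F_2)$. Moreover, $\deg f_1=\deg f_0+2$ and $\deg g_1=\deg g_0+2$.*

(b) *$\deg\iota_\epsilon+\deg\pi_\epsilon=1$.*

(c) *The three degrees in each triangle sum to $-1$.*

*Proof.* (a) Changing $\epsilon$ from $0$ to $1$ adds $\mu\times I$, capped off near the boundary. This surface meets $\Sigma$ once, so the two classes are $0$ and $[\Sigma]$. Since $\Sigma\cdot\Sigma=n-1$ is odd, (F5) shows that the degrees differ by $2$. The same argument applies to $g_\epsilon$, whose cobordism is $W_{n+1}$ reversed.

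(b) The composite cobordism is the double of $W_n$ along $Y_n$. Its intersection form $\left(\begin{smallmatrix}n&1\\1&0\end{smallmatrix}\right)$ is even, and it has $\chi=2$ and $\sigma=0$. By (F5), its degree is $-3\equiv1$ for any surface.

(c) Consider the composite $S^3\to Y_k\to Y_{k+1}\to S^3$. Its second homology has a basis $\Sigma,e_1,e_2$, where $e_1,e_2$ are the spheres of (F2). The intersection form is
$$\begin{pmatrix}k&1&0\\1&-1&1\\0&1&-1\end{pmatrix},$$
so $\chi=3$ and $\sigma=-1$. The only mod 2 classes pairing oddly with both $e_1$ and $e_2$ are $e_1$ and $e_2$. Hence $S\cdot S=1$, and the degree is $-3+2=-1$. ∎

**Lemma 3.** *If $n$ is even and $d(n-1)=d(n+1)$, then $d_0(n)\ne d_1(n)$.*

*Proof.* For a $\mathbb Z/4$-graded space $U$, put $P(U)=\sum_j i^j\dim U_j\in\mathbb Z[i]$.

Fix $\epsilon$ and grade $E_\epsilon$ so that $\deg\iota_\epsilon=0$. Write $a=\deg\alpha_\epsilon$ and $b=\deg\beta_\epsilon$. By Lemma 2(b,c),
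$$\deg\pi_\epsilon=1,\qquad \deg f_\epsilon=-2-a,\qquad \deg g_\epsilon=-1-b.$$
Set $z_\epsilon=i^aP(A)-i^{-b}P(B)$. By Lemma 2(a), changing $\epsilon$ changes both $a$ and $b$ by $2$. Hence $z_1=-z_0$.

Since $\dim A=\dim B$, there are two cases.

- If $\dim E_\epsilon=\dim A+1$, then $f_\epsilon=g_\epsilon=0$. Exactness gives $P(E_\epsilon)=i^aP(A)-i=i^{-b}P(B)+1$, so $z_\epsilon=1+i$.
- If $\dim E_\epsilon=\dim A-1$, then $\pi_\epsilon=\iota_\epsilon=0$. Exactness gives $P(E_\epsilon)=i^aP(A)+1=i^{-b}P(B)-i$, so $z_\epsilon=-(1+i)$.

As $z_1=-z_0$, the two values of $\epsilon$ fall into different cases. ∎

## 5. Proof of parts 1 and 2

Choose an integer $M$ at which $d^-$ attains its minimum over the integers, and let $R=d^-(M)$. By (1) and minimality,
$$d(M-1)=d(M+1)=R+1.$$
If $M$ is odd, then $d(M)=R$. If $M$ is even, then (1) and Lemma 3 give $\{d_0(M),d_1(M)\}=\{R,R+2\}$. This settles the slope $M$.

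For the other slopes, fix a sign $s=\pm1$ and make the unimodular change of coordinates
$$[x,y]=(yM+sx,\;y).$$
Call a primitive vector $[x,y]$ *positive* if $x,y>0$. Every slope $p/q\ne M$ with $q\ge1$ is positive for one choice of $s$, with $x=|p-qM|$ and $y=q$. So we must show that, on positive vectors, $d^-$ and $d^+$ both equal the linear function
$$N[x,y]=x+Ry.$$

**Step 1: $d^+[2,1]=N[2,1]$.** This says that $d^+(M+2s)=R+2$. If it fails, then (1) and minimality give
$$d^-(M)=R,\quad d(M+s)=R+1,\quad d(M+2s)=R,\quad d(M+3s)=R+1.$$
Whichever of $M+s$ and $M+2s$ is even then contradicts Lemma 3.

**Step 2: $d^+(h)\le N(h)$ for every positive $h$.** We induct on the sum of the coordinates of $h$. Write $h=w+w'$ as the sum of its Farey parents. Thus $w,w'$ have nonnegative coordinates and $|\det(w,w')|=1$. Label them so that $w'\ne[0,1]$.

Then $d^-(w)\le N(w)$ and $d^+(w')\le N(w')$, either by induction or because $d[1,0]=1$ and $d^-[0,1]=R$. Lemma 1 with $\Delta=1$ gives
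$$d^+(h)\le N(w)+N(w')=N(h).$$

**Step 3: $d^-(w)\ge N(w)$ for every positive $w$.** In the notation of Lemma 1, suppose that $d^+(h)=N(h)$ and that $w'=\Delta h-w$ is positive. Then Lemma 1 and Step 2 give
$$d^-(w)\ge\Delta N(h)-N(w')=N(w).\tag{3}$$
We apply this twice.

First take $h=[2,1]$, as Step 1 allows, and $w=[k,1]$ with $k\ge5$. Then $\Delta=k-2$, and $w'=[k-4,k-3]$ is positive. By (3) and Step 2, $d[k,1]=N[k,1]$ for all $k\ge5$.

Now let $w=[x,y]$ be any positive vector, and take $h=[k,1]$ with $k$ large. Then $\Delta=ky-x$ is large, so $w'=[k\Delta-x,\Delta-y]$ is positive. Thus (3) applies to $w$.

Steps 2 and 3 give $N\le d^-\le d^+\le N$ on positive vectors. This proves parts 1 and 2. ∎

## 6. Proof of part 3

By parts 1 and 2, $M$ is the unique integer minimizing $d^-$. Since $S^3_n(\overline K)=-S^3_{-n}(K)$, (F1) gives $\nu^\sharp_{\mathbb K}(\overline K)=-M$.

For even $n$, define
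$$c_n(K)=\sum_{[S]\in H_2(W_{n-1};\mathbb F_2)}\operatorname{rank} I^\sharp(W_{n-1},S).$$
By Lemma 2(a), $c_n(K)=\operatorname{rank}f_0+\operatorname{rank}f_1$. Exactness of (2) gives
$$\dim E_\epsilon=d(n-1)+1-2\operatorname{rank}f_\epsilon.$$
Parts 1 and 2 therefore show that $c_n(K)$ equals $2$, $1$ or $0$ according as $n<M$, $n=M$ or $n>M$. These numbers, over all even $n$, determine $M$. It suffices to show that they are concordance invariants.

Let $C\subset S^3\times I$ be a concordance from $K$ to $K'$. Form the trace $W'$ by attaching an $(n-1)$-framed 2-handle along $K'\times\{1\}$. The union of $C$ and the core of the handle is a disk bounded by $K\times\{0\}$. A regular neighborhood of this disk together with $S^3\times\{0\}$ is a copy of $W_{n-1}$. Its inclusion into $W'$ is an isomorphism on $H_2$.

Write $W'=W_{n-1}\cup Q$. Each class in $H_2(W';\mathbb F_2)$ is represented by a closed surface $S\subset W_{n-1}$, and
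$$I^\sharp(W',S)=\pm I^\sharp(Q,\emptyset)\circ I^\sharp(W_{n-1},S).$$
Hence $c_n(K')\le c_n(K)$. Exchanging the roles of $K$ and $K'$ gives equality. ∎
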